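# A short proof of the twenty-point theorem for Sklyanin-type relations, and a correction on the Cho–Hong–Lau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Smith determined when the six Sklyanin relations, without the Sklyanin constraint on the parameters, have a finite zero locus in $\mathbb P^3\times\mathbb P^3$. They showed that the locus is then the graph of a bijection between two sets of 20 points, and that it determines the relations. We prove this theorem in full from one identity and one $3\times3$ determinant. We also show that their application to the Cho–Hong–Lau algebras rests on a sign error. A general Cho–Hong–Lau algebra is a Sklyanin algebra, and none has a finite zero locus.

## 1. Results and earlier work

Let $K$ be an algebraically closed field of characteristic not 2. Write $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $l,m,n\in\{0,1,2,3\}$.

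For $(\alpha,\beta,\gamma)=(\alpha_1,\alpha_2,\alpha_3)\in K^3$, the graded algebra $A(\alpha,\beta,\gamma)$ has generators $x_0,\dots,x_3$ and relations
$$[x_0,x_i]=\alpha_i\{x_j,x_k\},\qquad \{x_0,x_i\}=[x_j,x_k].$$
Put $\Delta=\alpha+\beta+\gamma+\alpha\beta\gamma$, so that
$$2\Delta=(1+\alpha)(1+\beta)(1+\gamma)-(1-\alpha)(1-\beta)(1-\gamma).\tag{1}$$
The algebra is a *Sklyanin algebra* if $\Delta=0$. It is *non-degenerate* if, in addition, no $\alpha_i$ lies in $\{0,\pm1\}$.

Read $x_mx_n$ as the bilinear form $u_mv_n$ in $(u,v)\in\mathbb P^3\times\mathbb P^3$. The relations span a six-dimensional space $\mathcal R$ of such forms. Let $\Gamma$ be its zero scheme. Let $e_0,\dots,e_3$ be the coordinate points of $\mathbb P^3$, and let $\rho_m$ change the sign of the $m$-th coordinate.

**Theorem A** (Chirvasitu–Smith [CS, §1.8 and 3.1–3.5]). *The scheme $\Gamma$ is finite if and only if $\alpha\beta\gamma\Delta\ne0$. In that case:*

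1. *$\Gamma$ is reduced and has 20 points. They are the four points $(e_m,e_m)$ and the sixteen points $(u,\rho_mu)$ with $u\in\Pi_m$, for the sets $\Pi_m$ given in Step 1 below.*
2. *$\Gamma$ is the graph of a bijection between two 20-point subsets of $\mathbb P^3$.*
3. *$\mathcal R$ is the space of all bilinear forms vanishing on $\Gamma$.*

Working over a closed field loses nothing. Finiteness, length and part 3 are unaffected by field extension. The 20 points are rational over any field containing square roots of $-1,\alpha,\beta,\gamma$, which is the setting of [CS].

**Earlier proofs.** The only proofs of Theorem A that I know are the two in [CS]. The first follows the method of Smith and Stafford [SS]. It factors the fifteen maximal minors of a $6\times4$ matrix of linear forms, intersects triples of quadrics using Bézout's theorem, and evaluates a $4\times4$ determinant. It obtains the length of $\Gamma$ from the Chow ring, and quotes a theorem of Shelton and Vancliff [SV, Theorem 4.1] for part 3. The second [CS, §4] combines the same minors with a flatness theorem.

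The count of 20 points goes back to Van den Bergh [VdB]. Linear systems in three unknowns that detect the condition $\Delta=0$ occur in the computation of the Sklyanin superpotential [BSW] and in De Laet's study of regularity [DL]. For a recent account of the Sklyanin case, see [S].

**What is new.** The proof in §2 treats $u$ and $v$ together instead of eliminating one of them. A single identity shows that, when $\Delta\neq0$, the points $u$ and $v$ agree up to signs. What remains is a system of three binomial equations. The minors, intersection theory, flatness and the Shelton–Vancliff theorem are all unnecessary. The only outside input is Krull's dimension bound, used once for the "only if" direction.

The second new point is a correction. The paper [CS] also asserts that a general Cho–Hong–Lau algebra is not a Sklyanin algebra and is determined by 20 points. **These two assertions are false**, so I do not reprove them. Theorem B in §3 gives the correct statement. References to [CS] are to the arXiv version of February 2017.

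## 2. Proof of Theorem A

Put
$$[mn]=u_mv_n-u_nv_m,\qquad \{mn\}=u_mv_n+u_nv_m.$$
Then $\Gamma$ is defined by the six forms
$$f_i=[0i]-\alpha_i\{jk\},\qquad g_i=\{0i\}-[jk].$$
They contain no term $u_mv_m$, so $(e_m,e_m)\in\Gamma$ for every $m$.

If $\alpha_i=0$, all six forms vanish at $(u,u)$ whenever $u_0=u_i=0$, so $\Gamma$ is infinite. **From now on assume $\alpha\beta\gamma\ne0$.** Let $T\subset\mathbb P^3$ be the open set where all coordinates are nonzero.

### Step 1. Sixteen points

Substitute $v=\rho_mu$. For distinct $m,n,n'$ we get
$$[mn]=2u_mu_n,\quad \{mn\}=0,\qquad [nn']=0,\quad \{nn'\}=2u_nu_{n'}.$$
So three of the six equations become trivial, and the other three read
$$u_0u_i=\lambda_iu_ju_k\qquad(i=1,2,3),\tag{2}$$
with the following constants.

| $m$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $(\lambda_1,\lambda_2,\lambda_3)$ | $(\alpha,\beta,\gamma)$ | $(-\alpha,-1,1)$ | $(1,-\beta,-1)$ | $(-1,1,-\gamma)$ |

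Let $\Pi_m\subset T$ be the scheme defined by (2). Set $u_0=1$ and substitute the third equation into the first two. The system becomes
$$u_1^2=\frac1{\lambda_2\lambda_3},\qquad u_2^2=\frac1{\lambda_3\lambda_1},\qquad u_3=\lambda_3u_1u_2.$$
Hence $\Pi_m$ consists of four reduced points. By (2), it is stable under changing the signs of any two coordinates.

### Step 2. The identity

Put $P_i=u_0u_iv_jv_k+v_0v_iu_ju_k$. Multiplying out gives
$$[0i][jk]=P_j-P_k,\qquad \{0i\}\{jk\}=P_j+P_k.$$
Therefore
$$[jk]\,f_i-\alpha_i\{jk\}\,g_i=[0i][jk]-\alpha_i\{0i\}\{jk\}=(1-\alpha_i)P_j-(1+\alpha_i)P_k.\tag{3}$$
The three right-hand sides are linear in $P_1,P_2,P_3$. By (1), their determinant is
$$\det\begin{pmatrix}0&1-\alpha&-1-\alpha\\-1-\beta&0&1-\beta\\1-\gamma&-1-\gamma&0\end{pmatrix}=-2\Delta.\tag{4}$$

### Step 3. If $\Delta=0$, then $\Gamma$ is infinite

By (3) and (4), there are constants $\kappa_i$, not all zero, with
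$$\sum_i\kappa_i\big([jk]f_i-\alpha_i\{jk\}g_i\big)=0.$$
Fix $i$ with $\kappa_i\ne0$, and let $U\subset T\times T$ be the open set where $\{jk\}\ne0$. On $U$, the equation $g_i=0$ follows from the other five. Also $\Gamma\cap U$ is nonempty, since it contains $(u,\rho_0u)$ for $u\in\Pi_0$.

By Krull's bound, a nonempty subset of a six-dimensional variety defined by five equations has dimension at least one. So $\Gamma$ is infinite.

**For the rest of the proof assume $\Delta\ne0$.**

### Step 4. There are exactly twenty points, all reduced

By (3) and (4), each $P_i$ lies in the ideal generated by the six forms. Hence so does $\{0i\}\{jk\}$. Modulo that ideal,
$$\{0i\}[0i]\equiv\alpha_i\{0i\}\{jk\}\equiv0,\qquad \{jk\}[jk]\equiv\{jk\}\{0i\}\equiv0.$$
Since $\{mn\}[mn]=u_m^2v_n^2-u_n^2v_m^2$, the equations
$$u_m^2v_n^2=u_n^2v_m^2\qquad\text{for all }m,n\tag{5}$$
hold on the scheme $\Gamma$. In particular, at any point $(u,v)\in\Gamma$ the vectors $u$ and $v$ have the same support.

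Suppose this support contains two indices $m\ne n$. Then $[mn]+\{mn\}=2u_mv_n\ne0$, so one of these two brackets is nonzero. A defining equation makes it a nonzero multiple of a bracket in the other two indices. Those indices must then lie in the support too. Thus either $(u,v)=(e_m,e_m)$ for some $m$, or $(u,v)\in T\times T$.

At $(e_m,e_m)$, use the chart $u_m=v_m=1$. The linear parts of the six equations are nonzero multiples of the six forms $v_n\pm u_n$ with $n\ne m$. These are independent, so the point is reduced.

On $T\times T$, set $u_0=v_0=1$ and $t_i=v_i/u_i$. Then (5) and $P_1=0$ give
$$t_1^2=t_2^2=t_3^2=1,\qquad t_1=-t_2t_3.$$
These equations define four reduced points:
$$(t_1,t_2,t_3)=(-1,-1,-1),\quad(-1,1,1),\quad(1,-1,1),\quad(1,1,-1).$$
They correspond to $v=\rho_mu$ for $m=0,1,2,3$. So, as a scheme, $\Gamma\cap(T\times T)$ is the disjoint union of its intersections with the graphs of the $\rho_m$. By Step 1 it consists of sixteen reduced points. This proves finiteness and part 1.

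### Step 5. $\Gamma$ is the graph of a bijection

The three ratios $u_0u_i/(u_ju_k)$ take the values $\lambda_i$ on $\Pi_m$ and $-\lambda_i$ on $\rho_m\Pi_m$. The four triples in the table are distinct, because $\alpha_i\ne-\alpha_i$ and $1\ne-1$. So the sets $\Pi_m$ are pairwise disjoint, and so are the sets $\rho_m\Pi_m$. None contains a coordinate point. Both projections are therefore injective on $\Gamma$, which proves part 2.

### Step 6. The points determine the relations

Let $h$ be a bilinear form vanishing on $\Gamma$. Evaluating at $(e_m,e_m)$ shows that $h$ has no term $u_mv_m$. Subtracting an element of $\mathcal R$ removes all square brackets, so we may assume
$$h=\sum_{m<n}h_{mn}\{mn\}.$$

Fix $m<n$, and choose $l\notin\{m,n\}$ and $u\in\Pi_l$. Then
$$0=\tfrac12h(u,\rho_lu)=\sum_{\substack{m'<n'\\ m',n'\ne l}}h_{m'n'}u_{m'}u_{n'},$$
a sum of three terms. Changing the signs of $u_m$ and $u_n$ gives another point of $\Pi_l$. This change preserves the term $h_{mn}u_mu_n$ and negates the other two. Adding the two equations gives $h_{mn}=0$. So $h=0$, which proves part 3. ∎

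## 3. The Cho–Hong–Lau algebras

I use the definition and the conjecture as stated in [CS, §1.7]. The algebra $R(a,b,c,d)$ has generators $x_1,\dots,x_4$ and relations $R_1=\dots=R_6=0$, where
$$\begin{aligned}
R_1&=ax_4x_3+bx_3x_4+cx_3x_2+dx_4x_1, & R_2&=ax_3x_2+bx_2x_3+cx_4x_3+dx_1x_2,\\
R_3&=ax_2x_1+bx_1x_2+cx_1x_4+dx_2x_3, & R_4&=ax_1x_4+bx_4x_1+cx_2x_1+dx_3x_4,\\
R_5&=a[x_3,x_1]+c(x_4^2-x_2^2), & R_6&=b[x_4,x_2]+d(x_3^2-x_1^2).
\end{aligned}$$
The conjecture of Cho, Hong and Lau [CHL] is that this is a Sklyanin algebra when $ac+bd=0$.

Read as a statement about every point of that quadric, the conjecture fails for a trivial reason. At $(1,0,0,0)$ the relation $R_6$ vanishes, so the degree-two part has dimension 11 rather than 10. The real question concerns general points.

Put $p=a+b$, $q=a-b$, $r=c+d$ and $s=c-d$. The genericity hypothesis of [CS, Proposition 5.2] is
$$abcd\,(p^2-r^2)(p^2-s^2)(q^2-r^2)(q^2-s^2)\ne0.\tag{6}$$
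That proposition claims that, among points of the quadric satisfying (6), the Sklyanin condition holds only on two lines. In fact it holds at all of them, and off the quadric too.

**Theorem B.**

1. *If (6) holds, then $R(a,b,c,d)\cong A(\alpha,\beta,\gamma)$ as graded algebras, where*
$$\alpha=\frac{r^2-p^2}{q^2-s^2},\qquad \beta=\frac{p^2-s^2}{q^2-r^2},\qquad \gamma=\frac{cd}{ab}=\frac{r^2-s^2}{p^2-q^2}.\tag{7}$$
*These parameters always satisfy $\Delta=0$.*
2. *On a dense open subset of the quadric $ac+bd=0$, the algebra $R(a,b,c,d)$ is a non-degenerate Sklyanin algebra. Every non-degenerate Sklyanin algebra arises from a point of this quadric.*
3. *For every $(a,b,c,d)$, the zero locus of $R_1,\dots,R_6$ in $\mathbb P^3\times\mathbb P^3$ is infinite.*

**Proof of 1.** Use the substitution of [CS, Proposition 5.1]:
$$x_1=z_1+z_2,\quad x_2=z_0+z_3,\quad x_3=z_1-z_2,\quad x_4=z_0-z_3.$$
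It gives
$$\begin{aligned}
\tfrac12(R_3+R_1)&=(a+d)z_0z_1+(b+c)z_1z_0+(b-c)z_2z_3+(a-d)z_3z_2,\\
\tfrac12(R_4+R_2)&=(b+c)z_0z_1+(a+d)z_1z_0-(a-d)z_2z_3-(b-c)z_3z_2,\\
\tfrac12(R_3-R_1)&=(a-d)z_0z_2+(b+c)z_2z_0+(a+d)z_3z_1+(b-c)z_1z_3,\\
\tfrac12(R_4-R_2)&=(b+c)z_0z_2+(a-d)z_2z_0-(b-c)z_3z_1-(a+d)z_1z_3.
\end{aligned}$$
Take the difference and sum of the first two lines, and of the last two. Together with $R_6$ and $R_5$, the relations become
$$\begin{aligned}
(q-s)[z_0,z_1]&=(r-p)\{z_2,z_3\}, & (p+r)\{z_0,z_1\}&=(q+s)[z_2,z_3],\\
(q-r)[z_0,z_2]&=(s-p)\{z_3,z_1\}, & (p+s)\{z_0,z_2\}&=-(q+r)[z_3,z_1],\\
b[z_0,z_3]&=d\{z_1,z_2\}, & c\{z_0,z_3\}&=a[z_1,z_2].
\end{aligned}\tag{8}$$
By (6), these have the form $[z_0,z_i]=\mu_i\{z_j,z_k\}$ and $\{z_0,z_i\}=\nu_i[z_j,z_k]$ with $\mu_i\nu_i\ne0$.

Choose $w_i$ with $w_i^2=\nu_i$. In the generators $y_0=z_0$ and $y_i=w_jw_kz_i$, the relations are those of $A(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_i=\mu_i/\nu_i$. This gives (7).

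Now put
$$X=p^2+q^2-r^2-s^2,\qquad Y=p^2-q^2+r^2-s^2,\qquad Z=p^2-q^2-r^2+s^2.$$
Over the respective denominators $q^2-s^2$, $q^2-r^2$, $p^2-q^2$:

- the numerators of $1+\alpha,\ 1+\beta,\ 1+\gamma$ are $-Z,\ X,\ Y$;
- the numerators of $1-\alpha,\ 1-\beta,\ 1-\gamma$ are $X,\ -Y,\ Z$.

The two products agree, so $\Delta=0$ by (1).

**Proof of 2.** Let $(\alpha,\beta,\gamma)$ be non-degenerate Sklyanin parameters. Then $\alpha(1+\beta\gamma)=-(\beta+\gamma)$. If either of $1+\beta\gamma$ and $\beta+\gamma$ vanished, both would, giving $\beta^2=1$. So neither vanishes.

Choose $p,t$ with $p^2=\beta$ and $t^2=-\gamma$, and set
$$a=\tfrac12(p+1),\quad b=\tfrac12(p-1),\quad c=tb,\quad d=-ta.$$
Then $ac+bd=0$ and $(p^2,q^2,r^2,s^2)=(\beta,1,-\gamma,-\beta\gamma)$. So (6) holds, and (7) returns the given parameters.

In particular, the conditions (6) and $\alpha_i\ne\pm1$ define a nonempty open subset of the quadric. It is dense because the quadric is irreducible.

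**Proof of 3.** By part 1 and Theorem A, the zero locus has positive dimension whenever (6) holds. For a projective morphism, the points with positive-dimensional fibre form a closed set. Here that set contains the dense subset of $K^4$ defined by (6), so it is all of $K^4$. ∎

**Where the error lies.** Proposition 5.1 of [CS] agrees with (8), including the coefficient $-a+b-c-d=-(q+r)$. In the proof of their Proposition 5.2, that relation is copied as
$$\{z_0,z_2\}=\frac{q+r}{p+s}[z_3,z_1],$$
without the minus sign. This replaces $\beta$ by $-\beta$.

For example, over $\mathbb C$ the point $(a,b,c,d)=(1,2,8,-4)$ lies on the quadric, satisfies (6), and is on neither of their two lines. Formula (7) gives $(\alpha,\beta,\gamma)=(-\tfrac7{143},9,-16)$, and
$$\Delta=-\tfrac7{143}+9-16+\tfrac{1008}{143}=0.$$

Their description of the algebras on the two lines survives. The lines are $(c,d)=t(b,-a)$ with $t^2=-1$. At points of these lines satisfying (6), formula (7) gives $A(-1,\beta,1)\cong A(\beta,1,-1)$ with $\beta=p^2/q^2$.

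## References

[BSW] R. Bocklandt, T. Schedler and M. Wemyss, *Superpotentials and higher order derivations*, arXiv:0802.0162.

[CHL] C.-H. Cho, H. Hong and S.-C. Lau, *Noncommutative homological mirror functor*, arXiv:1512.07128.

[CS] A. Chirvasitu and S. P. Smith, *Some algebras having relations like those for the 4-dimensional Sklyanin algebras*, arXiv:1702.00377 (February 2017).

[DL] K. De Laet, *4-dimensional Artin–Schelter regular quadratic $\widetilde H_4$-algebras*, arXiv:1806.10361.

[S] S. P. Smith, *The four-dimensional Sklyanin algebras revisited*, arXiv:2610.25541.

[SS] S. P. Smith and J. T. Stafford, *Regularity of the four dimensional Sklyanin algebra*, Compositio Math. 83 (1992), 259–289.

[SV] B. Shelton and M. Vancliff, *Schemes of line modules I*, J. London Math. Soc. (2) 65 (2002), 575–590.

[VdB] M. Van den Bergh, *An example with 20 points*, unpublished note, 1988.
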